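\documentclass[11pt,fleqn]{report}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\newcommand{\QED}{\hfill$\Box$\medskip}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\begin{document}

\title{A Short Proof of the Index Formula for Subelliptic Operators on Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\Large\bf Abstract}\end{center}

\noindent
A differential operator on a closed contact manifold that is elliptic in the Heisenberg sense is Fredholm. By a theorem of van Erp, its index is obtained by applying the Atiyah--Singer formula to a $K$-theory class built from its model operators.

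We give a short proof of this theorem. Gluing the resolvents of finitely many model operators produces an approximate resolvent. A single estimate for it shows that the operator is Fredholm, and also that its index is obtained by quantizing its symbol class. Rescaling the Reeb direction connects this quantization to the ordinary one.

The proof needs no parabolic tangent groupoid, no Heisenberg pseudodifferential calculus, no heat kernel, and no Sobolev theory on the manifold.

\tableofcontents

\chapter{Introduction}

This paper gives a short proof of van Erp's index theorem for hypoelliptic differential operators on a closed contact manifold $(M,H)$. The operators concerned are those that become elliptic when vector fields transverse to $H$ are counted as having order two. The leading part of such an operator $P$ is a family of invariant {\em model operators} $P_m$, $m\in M$, on a bundle of Heisenberg groups $T_HM$. Following work of Boutet de Monvel [Bo] and of Epstein and Melrose [EM], van Erp [Er1] attached to this family a class
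\[ [\sigma_H(P)]\in K_0(C^*(T_HM)), \]
and proved that
\[ \mathrm{Index}\,P=\int_{T^*M}\mathrm{Ch}(\Psi[\sigma_H(P)])\wedge\mathrm{Td}(M). \]
Here $\Psi\colon K_0(C^*(T_HM))\to K^0(T^*M)$ is the Connes--Thom isomorphism.

The proof in [Er1] has three parts. The first is Fredholm theory: the Helffer--Nourrigat theorem, weighted Sobolev spaces on $M$, a priori estimates, and regularity. The second is the construction of a parabolic tangent groupoid and of its adiabatic groupoid. The third and hardest shows that a certain family of resolvents lies in the $C^*$-algebra of the tangent groupoid. It uses a heat kernel theorem, a characterization of the elements of that algebra, and estimates for fractional powers.

Later work has produced more explicit formulas [Er2], [BE] and far more general ones [Mo1], [Mo2], [GK]. Those proofs rely on a deformation groupoid together with an adapted pseudodifferential calculus. Kasparov [Ka] has given a proof by means of products in $KK$-theory. It is formulated for operators of order zero, to which differential operators must first be reduced.

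Our main observation is that the first and third parts can be replaced by one estimate. Let $D$ be the symmetric operator, of order $d$, formed from $P$ and its adjoint. Take a fine partition of unity $\sum\varphi_j^2=1$, and put
\[ S_t=\sum_j\varphi_j\,(t^dD_{m_j}-i)^{-1}\varphi_j , \]
where each term is read in a Darboux chart around $m_j$. By the Leibniz rule, $(t^dD-i)S_t$ is close to $1$ for small $t$. It follows at once that $D$ is essentially self-adjoint, that its resolvent is compact, and that $(t^dD-i)^{-1}$ is close to $S_t$. But $S_t$ is, by its form, a quantization of the resolvent of the symbol.

The second part is replaced by an explicit quantization formula with two parameters $0<t\le\lambda\le1$. On the side $\lambda=1$ of this triangle it is the quantization just mentioned, and on the side $\lambda=t$ it is ordinary semiclassical quantization. The index theorem follows because the triangle is connected.

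Several of the ideas are borrowed. The symbol class, the rescaling $t^dP$, and the use of a second parameter to reach the classical index are van Erp's, and our triangle carries the information of his square of groupoids. The use of asymptotic morphisms is due to Connes and Higson [CH]. Higson's treatment of elliptic operators [Hi], which compares functions of a rescaled operator with quantized functions of its symbol, is the closest model for our argument. Gluing inverses with frozen coefficients is a classical device; a related localization for variable coefficient Rockland operators appears in [LMSZ]. Sums $\sum\varphi_jT_j\varphi_j$ and the bound on their norm are used systematically in [Ka, Section 2]. The passage from the Heisenberg group to operators with polynomial coefficients goes back at least to Rockland [Ro]. What we add is the way these are combined. The gain is specific to contact manifolds, since it depends on Darboux's theorem.

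Only definitions are taken from [Er1]. Apart from textbook facts on $C^*$-algebras, Darboux coordinates and the representations of the Heisenberg group, we quote three results. These are the Fredholm property of elliptic systems with polynomial coefficients (Theorem \ref{shubin}), the classical index theorem (Theorem \ref{AS}), and the Connes--Thom isomorphism, which serves only to give $\Psi$ a meaning.

Chapter \ref{ch:symbol} constructs the symbol class. A reader who knows it needs only the notation of that chapter and the statement of Proposition \ref{model}. Chapter \ref{ch:index} proves the index formula, Theorem \ref{main}, with the main estimate left to the final section.

\chapter{The Symbol of a Subelliptic Operator}\label{ch:symbol}

\section{Contact manifolds}

Let $(M,H)$ be a closed contact manifold of dimension $2n+1$, not necessarily coorientable. Fix a metric on the line bundle $H^\perp\subset T^*M$. Its local unit sections are contact forms $\theta$, unique up to sign. Let $Z$ be the Reeb field, so that $\theta(Z)=1$ and $d\theta(Z,\cdot)=0$. The following objects do not depend on the sign: the splitting $TM=H\oplus\RR Z$, the density $|\theta\wedge(d\theta)^n|/n!$, and the products
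\begin{equation}\label{law}
 v\cdot_\lambda w=v+w+\tfrac{\lambda}{2}\,d\theta(v,w)\,Z,\qquad v,w\in T_mM,\quad 0\le\lambda\le1 .
\end{equation}
We use the density for all integrals on $M$ and on its tangent spaces. Each product makes $T_mM$ a group, in which the inverse of $v$ is $-v$. For $\lambda=0$ we have the vector bundle $TM$. For $\lambda=1$ we have the bundle $T_HM$ of {\em osculating groups} [FS], with $TM/H$ identified with $\RR Z$.

Let $\omega$ be the standard symplectic form on $\RR^{2n}$, and let $G^\lambda$ be $\RR^{2n}\times\RR$ with the product
\[ (z,s)(z',s')=(z+z',\,s+s'+\tfrac{\lambda}{2}\omega(z,z')). \]
The right logarithmic derivative of a curve $g=(z,s)$ in $G^\lambda$ is
\begin{equation}\label{logder}
 \dot g\,g^{-1}=(\dot z,\ \dot s+\tfrac{\lambda}{2}\omega(z,\dot z)).
\end{equation}
The Heisenberg group is $G=G^1$. Let $X_0=\partial_s$, and for $1\le j\le 2n$ let $X_j$ be the right invariant vector field on $G$ that equals $\partial/\partial z_j$ at the origin. We write $\rho(g)u(x)=u(g^{-1}x)$ for the left regular representation, and use it to regard $C^*(G)$ as an algebra of operators on $L^2(G)$.

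By Darboux's theorem [Ge], $M$ is covered by {\em Darboux charts}. These are open sets $U$ identified with open subsets of $G$ in such a way that $\theta=ds+\frac12\omega(z,dz)$, for one of the two choices of sign. In such a chart our density is Lebesgue measure, $X_0$ is the Reeb field, and the frame $X_j(x)$ identifies $(T_xM,\cdot_\lambda)$ with $G^\lambda$. If $\kappa$ is a change of Darboux coordinates, we write $\kappa'(x)$ for its derivative expressed in this frame. Since $\kappa$ respects $H$ and the Reeb line, $\kappa'(x)$ {\em preserves both summands} of $\RR^{2n}\oplus\RR$.

Let $E$ and $F$ be hermitian vector bundles on $M$; we always use orthonormal local frames for them. A differential operator $P\colon C^\infty(E)\to C^\infty(F)$ has {\em Heisenberg order} at most $d$ if in Darboux charts
\[ P=\sum_{|\alpha|\le d}a_\alpha(x)X^\alpha,\qquad |\alpha|=2\alpha_0+\alpha_1+\cdots+\alpha_{2n}, \]
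where $X^\alpha=X_0^{\alpha_0}\cdots X_{2n}^{\alpha_{2n}}$. We assume $d\ge1$. The {\em model operator}
\[ P_m=\sum_{|\alpha|=d}a_\alpha(m)X^\alpha \]
is intrinsically a right invariant operator on the osculating group at $m$. Taking the commutator with a smooth function lowers the Heisenberg order. In particular, passing to the model operator commutes with taking formal adjoints.

\section{Rockland operators}

For a unitary representation $\pi$ of $G$ and a right invariant differential operator $L$, let $\pi(L)$ be the operator on smooth vectors that satisfies $\pi(Lk)=\pi(L)\pi(k)$ for $k\in C_c^\infty(G)$. The irreducible representations of $G$ are of two kinds [Fo]. In the characters, $X_0\mapsto0$ and $X_j\mapsto i\zeta_j$ with $\zeta\in\RR^{2n}$. The others are the representations $\pi_\tau$ on $L^2(\RR^n)$, where $\tau=\pm\mu^2$ with $\mu>0$, and
\[ \pi_\tau(X_j)=\mu\,\frac{\partial}{\partial y_j},\qquad \pi_\tau(X_{n+j})=\pm i\mu\,y_j,\qquad \pi_\tau(X_0)=-i\tau \qquad(1\le j\le n). \]
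Their smooth vectors form the Schwartz space $\Sch$. The Plancherel formula reads
\[ \|u\|^2=c_n\int\|\pi_\tau(u)\|_{\rm HS}^2\,|\tau|^n\,d\tau . \]

\begin{definition}\label{hell}
An operator $L=\sum_{|\alpha|=d}c_\alpha X^\alpha$ with constant matrix coefficients is a {\em Rockland operator} if $\pi(L)$ is injective on smooth vectors for each nontrivial irreducible $\pi$. We call $P$ {\em Heisenberg elliptic} if $P_m$ and its formal adjoint $P_m^*$ are Rockland operators for every $m\in M$.
\end{definition}

Let $h=(|y|^2-\Delta)^{1/2}$ be the square root of the harmonic oscillator on $\RR^n$, and let $\HH^k$ be the domain of $h^k$. The operator $y^a\partial^b$ is bounded from $\HH^k$ to $L^2$ when $|a|+|b|\le k$. We need the following classical result; see [Sh, Chapter IV], and [Pa, Chapter 3] for systems.

\begin{theorem}\label{shubin}
Let $\Lambda=\sum_{|a|+|b|\le d}c_{ab}\,y^a\partial^b$, where the $c_{ab}$ are constant square matrices. Suppose that the principal symbol $\sum_{|a|+|b|=d}c_{ab}\,y^a(i\eta)^b$ is invertible for all $(y,\eta)\ne0$. Then $\Lambda\colon\HH^d\to L^2$ is Fredholm, and every tempered solution of $\Lambda\xi=0$ lies in $\Sch$.
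\end{theorem}

The principal symbol of $\pi_{\pm1}(L)$ at $(y,\eta)$ is the value of $L$ in the character $\zeta=(\eta,\pm y)$. So if $L$ is a square Rockland operator, the theorem applies to $\pi_\tau(L)+c$ for every $\tau\neq 0$ and every $c\in\CC$.

\medskip
\noindent{\bf Remark.} In [Er1] the Rockland condition is stated for $P_m$. It is then asserted for $P_m^*$ as well, and the symbol class is defined using both.

For scalar operators the condition on $P_m^*$ is indeed automatic. This is clear in the characters. The Fredholm operators $\pi_1(P_m)$ and $\pi_{-1}(P_m)$ are injective, so their indices are at most zero. The transpose of the first has the principal symbol of the second, up to sign, so the indices are opposite. Hence both vanish, and the adjoints are injective.

For systems the condition has to be assumed. For instance, the horizontal gradient has Rockland model operators and an infinite dimensional cokernel. Thus Definition \ref{hell} is the hypothesis under which [Er1] works.
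\medskip

Let $W^d$ be the completion of $C_c^\infty(G)^r$ in the norm $\sum_{|\alpha|\le d}\|X^\alpha u\|$. The next proposition contains all that we need about model operators.

\begin{proposition}\label{model}
Let $L$ be a formally self-adjoint $r\times r$ Rockland operator of order $d\ge 1$. Then $L$ is essentially self-adjoint on $C_c^\infty(G)^r$, and its closure has domain $W^d$. The resolvent $R=(L-i)^{-1}$ belongs to $M_r(C^*(G))$, and $X^\alpha R$ is bounded for $|\alpha|\le d$.
\end{proposition}

\Proof
{\em The domain.} The operators $\pi_{\pm1}(L)\colon\HH^d\to L^2$ are Fredholm and injective, so $\|h^d\xi\|\le C\|\pi_{\pm1}(L)\xi\|$. Let $|\alpha|\le d$ and $\xi\in\Sch^r$. Homogeneity, the spectral theorem for $h$, and the symmetry of $\pi_\tau(L)$ give
\[ \|\pi_\tau(X^\alpha)\xi\|\le C\|(\mu h)^{|\alpha|}\xi\|\le C\big(\|(\mu h)^d\xi\|+\|\xi\|\big)\le C'\|(\pi_\tau(L)-i)\xi\|, \]
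with constants independent of $\tau$. By the Plancherel formula, $\|X^\alpha u\|\le C'\|(L-i)u\|$ for all $u\in C_c^\infty(G)^r$. Hence the graph norm of $L$ is equivalent to the norm of $W^d$.

{\em Self-adjointness.} Put $B=M_r(C^*(G))$, and let $J$ be the closure in $B$ of $(L-i)M_r(C_c^\infty(G))$. It is a right ideal, because $(Lk)*l=L(k*l)$. Suppose that $J\ne B$. Then there are an irreducible representation $\pi$ of $G$ and a vector $\xi\ne0$ orthogonal to the range of $\pi(b)$ for every $b\in J$ [Di, 2.9.5]. So $\xi$ is orthogonal to $(\pi(L)-i)\pi(k)\xi'$ for every smooth vector $\xi'$ and every $k\in C_c^\infty(G)$. Letting $k$ tend to the Dirac mass, we get $(\pi(L)+i)\xi=0$ weakly. By Theorem \ref{shubin} (trivially, if $\pi$ is a character), $\xi$ is a smooth vector. This contradicts the symmetry of $\pi(L)$.

Thus $J=B$. Convolving on the right with test functions shows that $(L-i)C_c^\infty(G)^r$ is dense in $L^2$. The same applies to $-L$, so $L$ is essentially self-adjoint. Both $R$ and $R^*$ map $L^2$ boundedly to $W^d$. Moreover $RB\subseteq B$, since $R$ carries $(L-i)k$ to $k$.

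{\em The resolvent.} For a horizontal element $g=(z,0)$ we have
\[ \|(\rho(g)-1)R^*\|\le\sum_{j=1}^{2n}|z_j|\,\|X_jR^*\| . \]
Every small element of $G$ is a product of five small horizontal ones, since a small central element is a commutator of two of them. Therefore $\|(\rho(g)-1)R^*\|\to0$ as $g\to0$ in $G$. Let $k_\nu\in C_c^\infty(G)$ be nonnegative, with integral $1$ and supports shrinking to the origin. Then $k_\nu R^*\to R^*$ in norm, so $R=\lim Rk_\nu^*$ belongs to $B$.
\QED

\section{The symbol class in $K$-theory}\label{sec:class}

From now on $P$ is Heisenberg elliptic of order $d$. On $E\oplus F$ put
\[ D=\begin{pmatrix}0&iP^*\\-iP&0\end{pmatrix},\qquad \gamma=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad f=\tfrac12(\gamma+1). \]
Proposition \ref{model} applies to each $D_m$. Write $R_m=(D_m-i)^{-1}$.

Let $D=\sum a_\alpha X^\alpha$ in a Darboux chart around $m$. Given $\varepsilon>0$, there is a neighborhood $V_m$ of $m$ in this chart such that
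\begin{equation}\label{small}
 \sum_{|\alpha|=d}\ \sup_{x\in V_m}\|a_\alpha(x)-a_\alpha(m)\|\cdot\|X^\alpha R_m\|\le\varepsilon .
\end{equation}
Since $R_m-R_x=R_x(D_x-D_m)R_m$ and $\|R_x\|\le1$, it follows that
\begin{equation}\label{cont}
 \|R_x-R_m\|\le\varepsilon\qquad\text{for }x\in V_m .
\end{equation}

The algebra $C^*(T_HM)$ consists of the continuous sections of a locally trivial bundle with fiber $C^*(G)$, with the supremum norm. Embed $E\oplus F$ isometrically in $M\times\CC^N$, and extend all operators by zero on the complement. By (\ref{cont}), the family $R=\{R_m\}$ is an element of $M_N(C^*(T_HM))$.

Because $D_m$ anticommutes with $\gamma$, the operator $\gamma(D_m+i)(D_m-i)^{-1}$ is a self-adjoint unitary. Its positive spectral projection is $f+i\gamma R_m$, which is also the projection onto the graph of $P_m$.

\begin{definition}[van Erp]
With $e=f+i\gamma R$, the {\em symbol class} of $P$ is
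\[ [\sigma_H(P)]=[e]-[f]\in K_0(C^*(T_HM)). \]
\end{definition}

As usual, this difference is an abbreviation. Let
\[ w=\begin{pmatrix}f&1-f\\1-f&f\end{pmatrix}\in M_{2N}(C(M)). \]
Then $w(e\oplus(1-f))w$ is a projection over the unitization of $C^*(T_HM)$ with scalar part $1\oplus0$, and the class meant is $[w(e\oplus(1-f))w]-[1\oplus0]$.

It remains to recall $\Psi$. Consider the functions $k(m,\lambda,v)$ in $C_c(TM\times[0,1])$. For each $(m,\lambda)$, convolve them in $v$ using the group law (\ref{law}), and put $k^*(v)=\overline{k(-v)}$. Let $A$ be the enveloping $C^*$-algebra of the completion in the norm
\[ \|k\|_1=\sup_{m,\lambda}\int|k(m,\lambda,v)|\,dv . \]
Restriction to $\lambda=1$ and to $\lambda=0$ gives homomorphisms
\[ \ev_1\colon A\to C^*(T_HM),\qquad \ev_0\colon A\to C^*(TM)\cong C_0(T^*M), \]
where the last identification is the Fourier transform $\int k(v)e^{-i\langle\xi,v\rangle}dv$. Both induce isomorphisms in $K$-theory. For $\ev_0$ the kernel is a cone. For $\ev_1$ this is the Connes--Thom isomorphism [Co1], in the form given in [Ni, Lemma 3]. We set
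\[ \Psi=(\ev_0)_*\circ(\ev_1)_*^{-1}\colon K_0(C^*(T_HM))\to K^0(T^*M). \]
This is the map of [Er1], where it is read off from two edges of a square of groupoids. One of these edges is the family (\ref{law}). The other identifies $H\oplus TM/H$ with $TM$, as our splitting does.

\chapter{The Index Theorem}\label{ch:index}

\section{Quantization in Darboux coordinates}

Let
\[ \Omega=\{(t,\lambda):0<t\le\lambda\le1\}. \]
For families of operators indexed by $\Omega$, we write $S\sim S'$ if $\|S-S'\|\to0$ as $t\to0$, uniformly in $\lambda$. The symbols $o(1)$ and $O(t)$ are also meant uniformly in $\lambda$. Let $\KK$ be the compact operators on $L^2(M)$. For $Y=\Omega$ or $Y=(0,1]$, put
\[ \QQ(Y)=C_b(Y,\KK)/C_0(Y,\KK). \]
This is the $C^*$-algebra of bounded continuous families of compact operators modulo $\sim$.

For $(t,\lambda)\in\Omega$, define
\[ \delta=\delta_{t,\lambda}\colon G^\lambda\to G,\qquad \delta(z,s)=(tz,\ t^2s/\lambda). \]
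We shall use three properties of this linear map. It is a group isomorphism. Its norm is at most $t$. It commutes with $\kappa'(x)$ for every change of Darboux coordinates $\kappa$.

Suppose that $k\in C_c(TM\times[0,1])$ is supported over a Darboux chart $U$. For $u\in L^2(M)$, restricted to $U$ and extended by zero to $G$, put
\begin{equation}\label{op}
 \Op^U(k)\,u(x)=\int k(x,\lambda,v)\,u\big((\delta v)^{-1}x\big)\,dv .
\end{equation}
The integral kernel of this operator on $U\times U$ is
\begin{equation}\label{kernel}
 |\det\delta|^{-1}\,k\big(x,\lambda,\delta^{-1}(xy^{-1})\big).
\end{equation}
So $\Op^U(k)$ is a continuous family of Hilbert--Schmidt operators, with operator norms bounded by $\int\sup_{x,\lambda}|k|\,dv$.

\begin{lemma}\label{onechart}
If $k,l$ are supported over $U$ and $\varphi\in C(M)$, then $\Op=\Op^U$ satisfies
\[ \Op(k)\Op(l)\sim\Op(k*l),\qquad \Op(k)^*\sim\Op(k^*),\qquad \Op(k)\varphi\sim\varphi\,\Op(k)=\Op(\varphi k), \]
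and $\|\Op(k)\|\le\|k\|_1+o(1)$.
\end{lemma}

\Proof
For small $t$, the function (\ref{kernel}) on $G\times G$ is supported in $U\times U$. So we may compute on $L^2(G)$, and may assume that $\varphi\in C_c(U)$. There
\[ \Op(k)=\int k_v\,\rho(\delta v)\,dv , \]
where $k_v$ is multiplication by $k(\cdot,\lambda,v)$. The map $v\mapsto\rho(\delta v)$ is a unitary representation of $G^\lambda$. By uniform continuity, its commutators with $k_{v'}$, $l_{v'}$ and $\varphi$ are $o(1)$, uniformly for bounded $v,v'$. This gives the three relations.

For the norm, apply Schur's test. The row integrals of the absolute value of (\ref{kernel}) are at most $\|k\|_1$. The column integrals are $\int|k((\delta v)y,\lambda,v)|\,dv\le\|k\|_1+o(1)$.
\QED

\begin{lemma}\label{twocharts}
If $k$ is supported over the intersection of two Darboux charts $U$ and $U'$, then $\Op^U(k)\sim\Op^{U'}(k)$.
\end{lemma}

\Proof
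Let $\kappa$ be the change of coordinates; it preserves Lebesgue measure. In the first chart the two kernels are $|\det\delta|^{-1}k(x,\lambda,v)$ and $|\det\delta|^{-1}k(x,\lambda,v')$, where
\[ v=\delta^{-1}(xy^{-1}),\qquad v'=\kappa'(x)^{-1}\,\delta^{-1}\big(\kappa(x)\kappa(y)^{-1}\big), \]
and $x$ ranges over a compact subset of $U\cap U'$. We claim that $v'=v+O(t)$ as long as $v$ stays bounded.

The curve $c(\nu)=(-\nu\,\delta v)\,x$, $0\le\nu\le1$, joins $x$ to $y$ and has right logarithmic derivative $-\delta v$. Since $\delta$ commutes with $\kappa'$, the curve
\[ g(\nu)=\delta^{-1}\big(\kappa(c(\nu))\,\kappa(x)^{-1}\big) \]
in $G^\lambda$ has right logarithmic derivative
\[ -\kappa'(c(\nu))v=-\kappa'(x)v+O(t). \]
Write $g=(z,s)$ and $-\kappa'(x)v=(z_1,s_1)$, and note that $g(0)=0$. By (\ref{logder}), $\dot z=z_1+O(t)$ and $z=\nu z_1+O(t)$. Hence $\omega(z,\dot z)=O(t)$, and $\dot s=s_1+O(t)$. So $g(1)=-\kappa'(x)v+O(t)$. As $g(1)=-\kappa'(x)v'$, the claim follows.

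By symmetry between the charts, the same estimate holds as long as $v'$ stays bounded. Thus the difference of the two kernels is $o(1)\,|\det\delta|^{-1}$, and it is supported where $v$ lies in a fixed ball. For fixed $x$, or for fixed $y$, that set has measure $O(|\det\delta|)$. Schur's test completes the proof.
\QED

\begin{proposition}\label{quant}
There is a $*$-homomorphism $Q\colon A\to\QQ(\Omega)$ such that $Q(k)$ is the class of $\Op^U(k)$ whenever $k$ is supported over a Darboux chart $U$. It satisfies $Q(\varphi a)=\varphi\,Q(a)=Q(a)\varphi$ for $\varphi\in C(M)$.
\end{proposition}

\Proof
Take a finite partition of unity $\chi_j$ subordinate to Darboux charts $U_j$, and let $Q(k)$ be the class of $\sum_j\Op^{U_j}(\chi_jk)$. By Lemma \ref{twocharts}, this is the class of $\Op^U(k)$ when $k$ is supported over $U$. By Lemma \ref{onechart}, $Q$ preserves adjoints, has the stated behavior under $C(M)$, and is bounded for the norm $\|\cdot\|_1$.

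To check that $Q(k)Q(l)=Q(k*l)$, we may assume that $k$ is supported over a chart $U$. Choose $\psi\in C_c(U)$ with $\psi k=k$. Then
\[ Q(k)Q(l)=Q(k)Q(\psi l)=Q(k*\psi l)=Q(k*l). \]
So $Q$ extends to the enveloping $C^*$-algebra $A$.
\QED

\section{The topological index}

For $Y=\Omega$ or $Y=(0,1]$ there is a homomorphism $\rk\colon K_0(\QQ(Y))\to\ZZ$, defined in the way that is usual for asymptotic morphisms [CH]. Write a class as $[p]-[p_0]$, where $p$ is a projection in a matrix algebra over the unitization and $p_0$ is its scalar part. Lift $p$ to a self-adjoint family. For $t$ less than some $t_0$, this family has no spectrum near $\frac12$. Its spectral projections for $(\frac12,\infty)$ then form a norm continuous family, and their differences with $p_0$ define elements of $K_0(\KK)=\ZZ$. The set $\{t<t_0\}$ is connected, so these integers all coincide. Their common value is $\rk([p]-[p_0])$.

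In particular, $\rk$ is unchanged by restriction from $\Omega$ to either of the sides $\lambda=1$ and $\lambda=t$, both parametrized by $t\in(0,1]$.

We quote the Atiyah--Singer theorem [AS] in the form given to it by Connes [Co, II.5] and Higson [Hi]. This is also the form used in [Er1].

\begin{theorem}\label{AS}
Let $Q^0\colon C^*(TM)\cong C_0(T^*M)\to\QQ((0,1])$ be semiclassical quantization: the $*$-homomorphism which sends $k\in C_c(TM)$, supported over a coordinate chart, to the class of the family
\[ u\mapsto\int_{T_xM}k(x,v)\,u(x-tv)\,dv . \]
Then for every $\beta\in K^0(T^*M)$,
\[ \rk\,Q^0_*\beta=\int_{T^*M}\mathrm{Ch}(\beta)\wedge\mathrm{Td}(M). \]
\end{theorem}

Now consider the two sides of the triangle. On the side $\lambda=1$, formula (\ref{op}) and the bound in Lemma \ref{onechart} involve only the restriction of $k$ to $\lambda=1$. So the restriction of $Q$ to this side is $Q^1\circ\ev_1$, for a $*$-homomorphism
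\[ Q^1\colon C^*(T_HM)\to\QQ((0,1]). \]

On the side $\lambda=t$ we have $\delta v=tv$. The group law of $G$ is affine in each variable, so
\[ (tv)^{-1}x=x-t\sum_jv_jX_j(x). \]
Also $k(x,t,v)\to k(x,0,v)$ uniformly as $t\to0$. So the restriction of $Q$ to this side is $Q^0\circ\ev_0$.

\begin{proposition}\label{top}
For every $\sigma\in K_0(C^*(T_HM))$,
\[ \rk\,Q^1_*\sigma=\int_{T^*M}\mathrm{Ch}(\Psi\sigma)\wedge\mathrm{Td}(M). \]
\end{proposition}

\Proof
Choose $\tilde\sigma\in K_0(A)$ with $(\ev_1)_*\tilde\sigma=\sigma$. By definition, $(\ev_0)_*\tilde\sigma=\Psi\sigma$. Restricting to the two sides of $\Omega$ gives
\[ \rk\,Q^1_*\sigma=\rk\,Q_*\tilde\sigma=\rk\,Q^0_*\Psi\sigma , \]
and Theorem \ref{AS} applies.
\QED

\section{The analytic index}

The link between $P$ and its symbol is the following statement, which is proved in Section \ref{sec:resolvent}.

\begin{proposition}\label{key}
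The operator $D$ is essentially self-adjoint on $C^\infty(E\oplus F)$, and its closure $\bar D$ has compact resolvent. The element $Q^1(R)$ is the class of the family $(t^d\bar D-i)^{-1}$.
\end{proposition}

Granting this, we obtain van Erp's theorem.

\begin{theorem}\label{main}
Let $(M,H)$ be a closed contact manifold, and let $P\colon C^\infty(E)\to C^\infty(F)$ be a Heisenberg elliptic differential operator of order $d\ge1$. Then the closure of $P$ is Fredholm, and
\[ \mathrm{Index}\,P=\int_{T^*M}\mathrm{Ch}(\Psi[\sigma_H(P)])\wedge\mathrm{Td}(M). \]
\end{theorem}

\Proof
Since $\bar D$ is self-adjoint with compact resolvent, it is Fredholm. Hence so is the closure of $P$. If $\Pi_E$ and $\Pi_F$ are the projections onto the two graded parts of $\ker\bar D$, the index of $P$ is $\mathrm{rank}\,\Pi_E-\mathrm{rank}\,\Pi_F$.

The projections
\[ e_t=f+i\gamma\,(t^d\bar D-i)^{-1},\qquad 0<t<\infty, \]
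are norm continuous in $t$ and differ from $f$ by compact operators. The spectrum of $\bar D$ is discrete, so as $t\to\infty$ they converge in norm to $f+\Pi_E-\Pi_F$. Therefore, for every $t$,
\[ [e_t]-[f]=\mathrm{Index}\,P\quad\text{in }K_0(\KK)=\ZZ . \]

By Proposition \ref{key}, and because $Q^1$ respects multiplication by $C(M)$, the image under $Q^1$ of $w(e\oplus(1-f))w$ lifts to the family of projections $w(e_t\oplus(1-f))w$. Hence
\[ \rk\,Q^1_*[\sigma_H(P)]=[e_t]-[f]=\mathrm{Index}\,P . \]
Now apply Proposition \ref{top}.
\QED

\section{The approximate resolvent}\label{sec:resolvent}

In this section $\lambda=1$, so that $\delta(z,s)=(tz,t^2s)$. The unitary operator $u\mapsto t^{-n-1}u\circ\delta^{-1}$ on $L^2(G)$ conjugates $\rho(g)$ to $\rho(\delta g)$, and $X^\alpha$ to $t^{|\alpha|}X^\alpha$. For $b\in M_r(C^*(G))$, let $b^t$ denote the conjugate of $b$ by this unitary. Then
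\begin{equation}\label{scale}
 R_m^t=(t^dD_m-i)^{-1},\qquad \|t^{|\alpha|}X^\alpha R_m^t\|=\|X^\alpha R_m\|\quad(|\alpha|\le d).
\end{equation}

Let $\varphi$ be a continuous function with compact support in a Darboux chart. We claim that the operators $\varphi\,b^t\varphi$ are compact, and that
\begin{equation}\label{tensor}
 Q^1(\varphi^2\otimes b)\ \text{ is the class of the family }\ \varphi\,b^t\varphi .
\end{equation}
For $b\in M_r(C_c(G))$ this holds because $\Op(\varphi\otimes b)=\varphi\,b^t$ by (\ref{op}). The general case follows by continuity in $b$. Since $Q^1$ respects multiplication by $C(M)$, formula (\ref{tensor}) remains valid when both sides are read in a local orthonormal frame of $E\oplus F$.

\medskip
\noindent{\bf Proof of Proposition \ref{key}.}
Fix $0<\varepsilon<1$. Cover $M$ by finitely many neighborhoods $V_j=V_{m_j}$ satisfying (\ref{small}). Choose real functions $\varphi_j\in C_c^\infty(V_j)$ with $\sum\varphi_j^2=1$. Working in the $j$-th chart for the $j$-th term, put
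\[ S_t=\sum_j\varphi_j\,R_{m_j}^t\,\varphi_j . \]
This operator is compact. By (\ref{tensor}), the family $S_t$ represents $Q^1(\sum\varphi_j^2\otimes R_{m_j})$. By (\ref{cont}), the element $\sum\varphi_j^2\otimes R_{m_j}$ lies within $\varepsilon$ of $R$. So in the norm of the quotient algebra,
\begin{equation}\label{one}
 \|Q^1(R)-[S_t]\|\le\varepsilon .
\end{equation}

We next apply $t^d\bar D-i$ to $S_t$. In the $j$-th chart, the Leibniz rule gives, for $u\in C_c^\infty(G)^r$,
\[ D(\varphi_ju)=\varphi_jD_{m_j}u+\varphi_j\sum_{|\alpha|=d}\big(a_\alpha-a_\alpha(m_j)\big)X^\alpha u+\sum_{|\alpha|<d}b_{j\alpha}X^\alpha u , \]
where the $b_{j\alpha}$ are smooth and compactly supported in $V_j$. By continuity, $\varphi_jW^d$ lies in the domain of $\bar D$, and the identity holds on $W^d$. By Proposition \ref{model}, $R^t_{m_j}$ maps $L^2$ into $W^d$. So $S_t$ maps into the domain of $\bar D$, and
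\[ (t^d\bar D-i)S_t=1+\mathcal{E}_t,\qquad
 \mathcal{E}_t=\sum_j\varphi_jT_j\varphi_j+\sum_j\sum_{|\alpha|<d}b_{j\alpha}\,t^dX^\alpha R_{m_j}^t\,\varphi_j , \]
where
\[ T_j=1_{V_j}\sum_{|\alpha|=d}\big(a_\alpha-a_\alpha(m_j)\big)\,t^dX^\alpha R_{m_j}^t . \]
By (\ref{scale}), the double sum in $\mathcal E_t$ has norm $O(t)$. By (\ref{scale}) and (\ref{small}), $\|T_j\|\le\varepsilon$. The Cauchy--Schwarz inequality then gives
\[ \Big|\sum_j\langle T_j\varphi_ju,\varphi_ju'\rangle\Big|\le\varepsilon\sum_j\|\varphi_ju\|\,\|\varphi_ju'\|\le\varepsilon\,\|u\|\,\|u'\| , \]
however many terms there are. Thus
\begin{equation}\label{two}
 \|\mathcal{E}_t\|\le\varepsilon+O(t).
\end{equation}

For small $t$ the operator $1+\mathcal{E}_t$ is therefore invertible, and $t^d\bar D-i$ is surjective. So is $t^d\bar D+i=-\gamma(t^d\bar D-i)\gamma$. Hence the symmetric operator $\bar D$ is self-adjoint. Its resolvent is compact, because
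\[ (t^d\bar D-i)^{-1}=S_t\,(1+\mathcal{E}_t)^{-1}. \]
Finally, $S_t-(t^d\bar D-i)^{-1}=(t^d\bar D-i)^{-1}\mathcal{E}_t$ has norm at most $\|\mathcal{E}_t\|$. By (\ref{one}) and (\ref{two}), the class of the family $(t^d\bar D-i)^{-1}$ lies within $2\varepsilon$ of $Q^1(R)$. Neither of these two elements depends on $\varepsilon$, so they are equal.
\QED

\addcontentsline{toc}{chapter}{References}
\chapter*{References}

\newcommand{\refitem}[1]{\par\smallskip\noindent\hangindent1em[#1]\ }

\refitem{AS} M.\ F.\ Atiyah and I.\ M.\ Singer, {\sl The index of elliptic operators I, III}, Ann.\ of Math.\ 87 (1968), 484--530 and 546--604.

\refitem{BE} P.\ Baum and E.\ van Erp, {\sl $K$-homology and index theory on contact manifolds}, Acta Math.\ 213 (2014), 1--48.

\refitem{Bo} L.\ Boutet de Monvel, {\sl On the index of Toeplitz operators of several complex variables}, Invent.\ Math.\ 50 (1979), 249--272.

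\refitem{CH} A.\ Connes and N.\ Higson, {\sl D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C.\ R.\ Acad.\ Sci.\ Paris 311 (1990), 101--106.

\refitem{Co1} A.\ Connes, {\sl An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\RR$}, Adv.\ Math.\ 39 (1981), 31--55.

\refitem{Co} A.\ Connes, {\sl Noncommutative Geometry}, Academic Press, 1994.

\refitem{Di} J.\ Dixmier, {\sl $C^*$-algebras}, North-Holland, 1977.

\refitem{EM} C.\ Epstein and R.\ Melrose, {\sl Contact degree and the index of Fourier integral operators}, Math.\ Res.\ Lett.\ 5 (1998), 363--381.

\refitem{Er1} E.\ van Erp, {\sl The Atiyah--Singer index formula for subelliptic operators on contact manifolds, Part I}, Ann.\ of Math.\ 171 (2010), 1647--1681; arXiv:0804.2490.

\refitem{Er2} E.\ van Erp, {\sl The Atiyah--Singer index formula for subelliptic operators on contact manifolds, Part II}, Ann.\ of Math.\ 171 (2010), 1683--1706.

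\refitem{Fo} G.\ B.\ Folland, {\sl Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\refitem{FS} G.\ B.\ Folland and E.\ M.\ Stein, {\sl Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm.\ Pure Appl.\ Math.\ 27 (1974), 429--522.

\refitem{Ge} H.\ Geiges, {\sl An Introduction to Contact Topology}, Cambridge University Press, 2008.

\refitem{GK} M.\ Goffeng and A.\ Kuzmin, {\sl Index theory of hypoelliptic operators on Carnot manifolds}, arXiv:2203.04717.

\refitem{Hi} N.\ Higson, {\sl On the $K$-theory proof of the index theorem}, Contemp.\ Math.\ 148 (1993), 67--86.

\refitem{Ka} G.\ Kasparov, {\sl Coarse pseudo-differential calculus and index theory on manifolds with a tangent Lie structure}, arXiv:2409.19002.

\refitem{LMSZ} S.\ Liu, E.\ McDonald, F.\ Sukochev and D.\ Zanin, {\sl Uniformity of maximal hypoellipticity on graded Lie groups: from pointwise to global}, arXiv:2512.12646.

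\refitem{Mo1} O.\ Mohsen, {\sl Index theorem for inhomogeneous hypoelliptic differential operators}, arXiv:2001.00488.

\refitem{Mo2} O.\ Mohsen, {\sl On the index of maximally hypoelliptic differential operators}, arXiv:2201.13049.

\refitem{Ni} V.\ Nistor, {\sl An index theorem for gauge-invariant families: the case of solvable groups}, Acta Math.\ Hungar.\ 99 (2003), 155--183.

\refitem{Pa} A.\ Parmeggiani, {\sl Spectral Theory of Non-Commutative Harmonic Oscillators: An Introduction}, Lecture Notes in Math.\ 1992, Springer, 2010.

\refitem{Ro} C.\ Rockland, {\sl Hypoellipticity on the Heisenberg group: representation-theoretic criteria}, Trans.\ Amer.\ Math.\ Soc.\ 240 (1978), 1--52.

\refitem{Sh} M.\ A.\ Shubin, {\sl Pseudodifferential Operators and Spectral Theory}, second edition, Springer, 2001.

\end{document}
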